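\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SH}{\mathcal{SH}}
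\newcommand{\Sho}{\mathcal{SH}^{\otimes}}
\newcommand{\Shext}{\mathcal{SH}^{\otimes}_{\mathrm{ext}}}
\newcommand{\Nst}{\textnormal{Nis-locSt}}
\newcommand{\PrL}{\mathrm{Pr}^L_{\mathrm{stb}}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fto}{\rightsquigarrow}

\title{A Short Proof of the Six Functor Formalism\\ for Motivic Homotopy Theory of Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chowdhury's theorem that the stable motivic homotopy category and its six operations extend from schemes to algebraic stacks. The proof rests on a universal property: $f_!$ is final among the families of functors that map to $f_*$ and commute with colimits, base change and projective pushforward. Because of this property $f_!$ glues without any choice of coherence data, and base change, the projection formula and purity follow from uniqueness. We use neither the enhanced operation map nor $\infty$-categories of correspondences, not even for schemes.
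\end{abstract}

\tableofcontents

\section{Introduction}

A six functor formalism organizes a cohomology theory into categories of coefficients related by operations $f^*,f_*,f_!,f^!,\otimes$ and $\op{Hom}$. For the stable motivic homotopy category $\SH$ of Morel and Voevodsky (\cite{MV}), such a formalism was established on schemes by Voevodsky and Ayoub (\cite{Ay}), and developed further in \cite{CD} and \cite{Ho14}. For \'etale sheaves, the passage from schemes to algebraic stacks is due to Laszlo and Olsson (\cite{LO}) and to Liu and Zheng (\cite{LZ}).

Since $\SH$ has Nisnevich descent but not \'etale descent, one works with the $(2,1)$-category $\Nst$ of algebraic stacks that have a smooth atlas with Nisnevich-local sections. It is now known that every algebraic stack has such an atlas (\cite{DH}, \cite[Section 2.1]{CDA}). We reprove the main theorem of Chowdhury (\cite[Theorems 1.0.1 and 4.5.1]{Ch}). The full statement is Theorem \ref{summary}.

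\begin{theorem}\label{main}
There is an extension of $\Sho$ from schemes to a sheaf
\[ \Shext:\Nst^{op}\to\op{CAlg}(\PrL) \]
with the following operations.
\begin{enumerate}
\item Each of its values has a tensor product and an internal Hom.
\item Every morphism $f$ gives an adjunction $f^*\dashv f_*$.
\item Every morphism $f$ that is representable by algebraic spaces, separated and of finite type gives an adjunction $f_!\dashv f^!$.
\end{enumerate}
On schemes these are the usual operations. They satisfy base change, the projection formula, localization, homotopy invariance and purity, and $f_!\simeq f_*$ if $f$ is proper.
\end{theorem}

The difficulty lies in $f_!$. On schemes it is defined by choosing a compactification, and in order to glue it one has to make all such choices homotopy coherent. In \cite{Ch} this is done with the enhanced operation map of Liu and Zheng (\cite{LZ}, \cite{LZglue}), which is then descended along atlases. The shortest later route that we know uses a lax symmetric monoidal functor on an $\infty$-category of correspondences. One constructs this functor on schemes from Nagata's theorem, by \cite[Section A.5]{Ma} or \cite{CLL}. One then extends it to stacks, and enlarges the class of morphisms beyond those representable by schemes (\cite[Section 3.4]{HM}). Arguments of this kind are carried out for $\SH$ by Chowdhury and D'Angelo (\cite{CDA}) and by Khan (\cite{Kh}). Khan and Ravi (\cite{KR}) form a limit starting from the six operations on algebraic spaces.

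We avoid these constructions by characterizing $f_!$. For $f:\X\to\Y$, we consider the functors $f_*$ for all base changes of $f$ as a single family. We prove the following.
\begin{quote}
Up to a contractible space of choices, there is exactly one morphism of families $f_!\to f_*$ which is invertible on objects supported on a section, and whose source commutes with colimits, pullbacks and projective pushforwards.
\end{quote}
The reason for uniqueness is simple. Suppose that $\X$ is open in a projective $\Pc$ over $\Y$, and push an object of $\X$ forward to the graph in $\X\times_{\Y}\Pc$. A family that commutes with pullbacks turns it into an object of $\Pc$ extended by zero from $\X$. A family that kills objects supported on sections turns it into an object supported on the boundary. There are no nonzero maps from the former to the latter. Chow's lemma reduces both uniqueness and existence to this situation, for schemes and algebraic spaces alike.

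From the theory on schemes we use only standard properties of $f^*$, $\otimes$, smooth $f_\#$ and projective $f_*$. The existence of $f_!$ on schemes is reproved along the way, and Nagata's theorem is not needed. The transformation $f_!\to f_*$, which \cite{Ch} constructs for compactifiable $f$, is obtained for all $f$ in (3). The works \cite{HM}, \cite{CDA} and \cite{Kh} go beyond Theorem \ref{main} in that they treat non-representable morphisms and produce a functor on correspondences. We do not reprove those results.

Several ingredients have earlier sources. Defining the categories by a limit is standard (\cite{RS}, \cite{KR}). Our use of Chow's lemma follows Cisinski's proof of cdh descent (\cite[Proposition 3.7]{Ci}). Evaluating a functor on the diagonal is the usual way to obtain the purity transformation (\cite[2.4.20]{CD}, \cite[Section 2.1]{Kh}), and it underlies the calculus of kernels (\cite{LuZ}, \cite{HM}). Characterizations of a pushforward by a map to $f_*$ occur for local systems (\cite[Theorem I.4.1]{NS}, following Klein) and for complex analytic spaces (\cite{CS}), where they rest on generation under colimits. Chu (\cite{Chu}) defines $f_!$ without choosing a factorization, through duality in a localized $(\infty,2)$-category of presheaves, but does not treat descent. The new step here is the vanishing statement, Proposition \ref{orth}, which we have not seen elsewhere.

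The paper is organized as follows.
\begin{enumerate}
\item In Section 2, we list the results that we quote and construct $\Shext$ with the operations $f^*,f_*,\otimes$ and $\op{Hom}$.
\item In Section 3, we prove the characterization of $f_!$ and deduce base change and functoriality.
\item In Section 4, we derive the projection formula and purity from one formula, and assemble the main theorem.
\end{enumerate}

\section{Extension of $\SH$ from schemes to algebraic stacks}

In this section we fix conventions and state the results on which the proof depends. We then define $\Shext$ and record the properties that it inherits directly from schemes.

\subsection{Conventions and quoted results.}

\begin{notation}
\begin{enumerate}
\item A morphism of algebraic stacks is \textit{schematic} if it is representable by schemes. It is \textit{sft} if it is representable by algebraic spaces, separated and of finite type. It is \textit{projective} if it is a closed immersion followed by a projection $\PP^n_{\Y}\to\Y$.
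\item A morphism $\X\to\Y$ has \textit{Nisnevich-local sections} if every morphism from a scheme $T$ to $\Y$ lifts to $\X$ Nisnevich-locally on $T$. An algebraic stack lies in $\Nst$ if it receives a smooth morphism with this property from a scheme.
\item A \textit{test space} is a quasi-compact separated algebraic space. We write $\Ca_{/\Y}$ for the category of test spaces over $\Y$, and $\X_T=\X\times_{\Y}T$. If $\X\to\Y$ is sft and $T\in\Ca_{/\Y}$, then $\X_T$ is a test space.
\item A morphism and its base changes are often denoted by the same letter. Large limits are formed in a larger universe, and $\Cat$ is taken large enough to contain the $\infty$-categories that occur.
\end{enumerate}
\end{notation}

On schemes, $\Sho$ is a Nisnevich sheaf with values in $\op{CAlg}(\PrL)$, and it has the properties below. Here $h$ is smooth, $p$ is projective, $g$ is arbitrary, and the maps in (S1)--(S3) are the canonical ones attached to cartesian squares.
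\begin{itemize}
\item[(S1)] The functor $h^*$ has a left adjoint $h_\#$, and $h_\#g^*\to g^*h_\#$ is invertible. Equivalently, $h^*g_*\to g_*h^*$ is invertible.
\item[(S2)] The functor $p_*$ preserves colimits, and $g^*p_*\to p_*g^*$ and $p_*A\otimes B\to p_*(A\otimes p^*B)$ are invertible.
\item[(S3)] If $h$ is sft, then $h_\#p_*\to p_*h_\#$ is invertible.
\item[(S4)] If $i$ is a closed immersion with open complement $j$, then $j_\#j^*\to\id\to i_*i^*$ is a cofiber sequence.
\item[(S5)] For the projection $\pi:\A^1_X\to X$, the counit $\pi_\#\pi^*\to\id$ is invertible.
\item[(S6)] If $h$ is sft and $s$ is a section of $h$, then $h_\#s_*$ is an equivalence.
\end{itemize}
See \cite{Ay} and \cite[Sections 2.3 and 2.4]{CD}. The noetherian hypotheses made there are removed in \cite[Section 2 and Appendix C]{Ho14}; see also \cite[Section 6]{Ho17}.

We need three facts about algebraic spaces.
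\begin{itemize}
\item[(G1)] A quasi-compact quasi-separated algebraic space receives an \'etale morphism with Nisnevich-local sections from an affine scheme (\cite[Proposition 5.7.6]{RG}; see also \cite[II.6]{Kn}).
\item[(G2)] A test space is a cofiltered limit, with affine transition maps, of separated algebraic spaces of finite type over $\mathbf{Z}$ (\cite[Theorem 1.2.2]{CLO}).
\item[(G3)] (Chow's lemma) For a separated algebraic space $Z$ of finite type over $\mathbf{Z}$, there is a proper morphism $W\to Z$ which is an isomorphism over a dense open subspace, with $W$ quasi-projective over $\mathbf{Z}$ (\cite[Theorem IV.3.1]{Kn}).
\end{itemize}

Finally, we use the compatibility of exchange maps with pasting of squares, and two facts about adjoints.
\begin{itemize}
\item[(A1)] Let $(\phi_i)$ be a natural transformation between diagrams of $\infty$-categories. If the $\phi_i$ have left adjoints whose exchange maps with the transition functors are invertible, then $\lim\phi_i$ has a left adjoint, which is computed termwise. The same holds for right adjoints (\cite[Corollary 4.7.4.18]{HA}).
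\item[(A2)] If a functor between cartesian fibrations over $B$ preserves cartesian edges and has a left adjoint on each fiber, then it has a left adjoint relative to $B$. The dual statement holds for cocartesian fibrations and right adjoints (\cite[Proposition 7.3.2.6]{HA}).
\end{itemize}

\subsection{The motivic stable homotopy category of a stack.}

\begin{definition}
For a presheaf of spaces $\X$ on affine schemes, put
\[ \Shext(\X):=\lim_{T\to\X}\Sho(T), \]
where $T$ runs over the affine schemes over $\X$ and the limit is taken in symmetric monoidal $\infty$-categories. We write $\D(\X)$ for the underlying $\infty$-category.
\end{definition}

\begin{proposition}\label{ext}
\begin{enumerate}
\item The functor $\Shext$ turns disjoint unions into products and satisfies \v{C}ech descent along morphisms with Nisnevich-local sections. On schemes it agrees with $\Sho$.
\item For a morphism of algebraic stacks $\X\to\Y$ we have $\D(\X)\simeq\lim_{T\to\Y}\D(\X_T)$, where $T$ runs either over affine schemes or over test spaces.
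\item On $\Nst$, the functor $\Shext$ takes values in $\op{CAlg}(\PrL)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By construction $\Shext$ turns colimits of presheaves into limits. It inverts Nisnevich covering sieves, so it factors through sheafification. In Nisnevich sheaves a disjoint union is a coproduct, and the target of a morphism with local sections is the colimit of its \v{C}ech nerve. This gives the first assertion. On schemes, $\Sho\to\Shext$ is a map of Zariski sheaves. It is invertible on affine schemes, hence on separated schemes, hence on all schemes.

(2) In either case $\Y$ is the colimit of the $T$ as a presheaf on affine schemes, and colimits of presheaves are stable under base change.

(3) Choose a smooth atlas $\coprod U_i\to\X$ with Nisnevich-local sections and with each $U_i$ affine. Every term of its \v{C}ech nerve is a disjoint union of algebraic spaces $V$, each smooth over some $U_i$. The functor of points of $V$ preserves filtered colimits of $\mathcal{O}(U_i)$-algebras, so $V$ is a small colimit of affine schemes. Thus $\Shext(\X)$ is obtained from values of $\Sho$ by small limits. Such limits exist in $\op{CAlg}(\PrL)$ and are computed on underlying $\infty$-categories (\cite[Proposition 5.5.3.13]{HTT}, \cite[Proposition 3.2.2.1]{HA}). Colimits in $\D(\X)$ are computed termwise, so pullbacks preserve them.
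\end{proof}

The adjoint functor theorem now provides $f_*$ and $\op{Hom}$. Any sheaf on $\Nst$ extending $\Sho$ maps to the right Kan extension $\Shext$. This map is invertible by descent along atlases, first for algebraic spaces and then for stacks. So $\Shext$ is the functor considered in \cite{Ch}.

From now on, a \textit{stack} is an object of $\Nst$. Test spaces are stacks by (G1). Pulling back an atlas and using (G1), we see that anything schematic or sft over a stack is a stack.

\begin{lemma}\label{schematic}
Properties (S1)--(S5) hold for stacks, provided that $h$ is schematic.
\end{lemma}

\begin{proof}
If $\X\to\Y$ is schematic, then $\D(\X)=\lim\SH(\X_T)$, where $T\to\Y$ is affine and each $\X_T$ is a scheme. By (A1) and base change on schemes, $h_\#$ and $p_*$ exist and are computed termwise. In particular $i^*j_\#=0$ in (S4), so the composite there has a unique nullhomotopy. Each assertion now says that a canonical map is invertible. This can be checked after pullback to affine schemes, where it is known.
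\end{proof}

The labels (S1)--(S5) will also refer to this lemma.

\section{The exceptional functors}

We have constructed four of the six operations. In this section we construct $f_!$. We first state its characterization, then prove uniqueness and existence in this order, and finally deduce functoriality in $f$.

\subsection{Families of functors and statement of the theorem.}

Fix a stack $\Y$. For $\X$ sft over $\Y$, let
\[ \E_{\X/\Y}\to(\Ca_{/\Y})^{op} \]
be the cocartesian fibration classified by $T\mapsto\D(\X_T)$. It is also a cartesian fibration, since pullback functors have right adjoints.

\begin{definition}
Let $\X$ and $\X'$ be sft over $\Y$. A \textit{family} $G:\X\fto\X'$ is a functor $\E_{\X/\Y}\to\E_{\X'/\Y}$ over $(\Ca_{/\Y})^{op}$ which is exact on each fiber. We write $\Fam_{\Y}(\X,\X')$ for the $\infty$-category of families.
\end{definition}

A family thus gives exact functors $G_T:\D(\X_T)\to\D(\X'_T)$ and, for each $t:T'\to T$, two exchange maps
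\[ t^*G_T\to G_{T'}t^*,\qquad G_Tt_*\to t_*G_{T'}, \]
which are mates of each other. We say that $G$ \textit{commutes with} $t^*$, or with $t_*$, if the corresponding map is invertible. Finite limits and colimits of families are computed objectwise (\cite[Proposition 5.1.2.2]{HTT} and its dual). Hence $\Fam_{\Y}(\X,\X')$ is stable, and composition of families is exact in each variable.

\begin{definition}
A family $G$ is \textit{admissible} if it commutes with $t^*$ for open immersions $t$ and with $t_*$ for projective $t$. It is \textit{strict} if, in addition, it commutes with $t^*$ for all $t$ and each $G_T$ preserves colimits.
\end{definition}

Both classes are closed under composition, shifts and cofibers. A strict family is a natural transformation between the diagrams $\D(\X_T)$ and $\D(\X'_T)$. By Proposition \ref{ext}(2), its limit is a colimit-preserving functor $\D(\X)\to\D(\X')$, which we denote by the same symbol.

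\begin{example}\label{examples}
Let $h:\X\to\X'$ be a morphism over $\Y$.
\begin{enumerate}
\item The family $h^*$ is strict by (S2). So is $-\otimes B:\X\fto\X$ for $B\in\D(\X)$.
\item By (A2), $h^*$ has a relative right adjoint $h_*$. This family commutes with every $t_*$, and it is admissible by (S1). If $h$ is projective, it is strict by (S2).
\item If $h$ is an open immersion, then $h^*$ has a relative left adjoint $h_\#$ by (S1) and (A2). It is strict by (S1) and (S3). Since $h^*h_*\simeq\id$, the counit gives a morphism $h_\#\simeq h_\#h^*h_*\to h_*$.
\end{enumerate}
\end{example}

\begin{definition}
Let $f:\X\to\Y$ be sft.
\begin{enumerate}
\item An object of $\D(\X_T)$ is \textit{elementary} if it has the form $s_*A$, where $s:T\to\X_T$ is a section of $f$ and $A\in\D(T)$. Note that $s$ is a closed immersion.
\item A family $\X\fto\Y$ is \textit{negligible} if it is admissible and kills the elementary objects for every $T\in\Ca_{/\Y}$.
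\item An \textit{approximation} of an admissible family $G:\X\fto\Y$ is a morphism $F\to G$ from a strict family which is invertible on elementary objects. Equivalently, $F$ is strict and the cofiber is negligible.
\end{enumerate}
\end{definition}

Families over different bases can also be composed. Let $\X\to\Y\to\Z$ be sft morphisms, $F\in\Fam_{\Y}(\X,\Y)$ and $G\in\Fam_{\Z}(\Y,\Z)$. Pulling $F$ back along the functor $\Ca_{/\Z}\to\Ca_{/\Y}$, $T\mapsto\Y_T$, we obtain a family $GF\in\Fam_{\Z}(\X,\Z)$ with $(GF)_T=G_TF_{\Y_T}$. It is strict if $F$ and $G$ are.

\begin{theorem}\label{shriek}
For every sft morphism $f:\X\to\Y$, the space of approximations
\[ \alpha_f:f_!\to f_* \]
of the family $f_*$ is contractible. Moreover:
\begin{enumerate}
\item If $f$ is proper, then $\alpha_f$ is invertible. If $f$ is an open immersion, then $\alpha_f$ is the morphism $f_\#\to f_*$.
\item If $f':\X'\to\Y'$ is a base change of $f$, then $\alpha_{f'}$ is the restriction of $\alpha_f$ to $\Ca_{/\Y'}$.
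\item If $g:\Y\to\Z$ is sft, then $\alpha_{gf}$ is the composite $g_!f_!\to g_!f_*\to g_*f_*$.
\end{enumerate}
\end{theorem}

\subsection{Two reductions.}

The first lemma reduces questions about families to the case where the base is a test space. The second reduces them further to the quasi-projective case.

\begin{lemma}\label{local}
Restriction gives an equivalence $\Fam_{\Y}(\X,\Y)\simeq\lim_{T\in\Ca_{/\Y}}\Fam_T(\X_T,T)$. A family is admissible, strict or negligible if and only if all its restrictions are.
\end{lemma}

\begin{proof}
For the first assertion it suffices to show that $\E_{\X/\Y}$ is the colimit of the $\E_{\X_T/T}$. Consider the total $\infty$-category of this diagram. Its objects are pairs consisting of a morphism $T'\to T$ in $\Ca_{/\Y}$ and an object $A\in\D(\X_{T'})$. The colimit is its localization at the morphisms that induce an equivalence on $(T',A)$ (the dual of \cite[Corollary 3.3.4.3]{HTT}). The functor to $\E_{\X/\Y}$ which forgets $T$ inverts exactly these morphisms. It has a fully faithful adjoint, given by $T=T'$, so it is this localization. The second assertion is immediate from the definitions.
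\end{proof}

Let $f:X\to Y$ be a finite type morphism of test spaces. We call $q:W\to X$ a \textit{chart} if $q$ is projective and $fq$ is an open immersion followed by a projective morphism.

\begin{lemma}\label{chow}
The identity family lies in the stable subcategory $\mathcal{S}\subset\Fam_Y(X,X)$ generated by the families $q_*q^*$, where $q$ is a chart.
\end{lemma}

\begin{proof}
Write $X=\lim X_\lambda$ as in (G2). Then $X\to X_\lambda\times Y$ is a closed immersion for some $\lambda$. Indeed, for a fixed index $\mu$, the morphism $X\to X_\mu\times Y$ is affine and of finite type, so it is given by a quasi-coherent algebra of finite type. Since $X\to X\times Y$ is a closed immersion, this algebra is the filtered union of the images of the algebras of the $X_\lambda\times Y$. By quasi-compactness it equals one of them.

Fix such a $\lambda$. For a closed subspace $Z_0\subset X_\lambda$, let $i:Z\to X$ be its preimage. We show that $i_*i^*\in\mathcal{S}$ by noetherian induction on $Z_0$. The case $Z_0=X_\lambda$ is the lemma, and the empty case is trivial.

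If $Z_0$ is nonempty, choose $W_0\to Z_0$ as in (G3). It is an isomorphism over the complement of a closed subspace $Z_0'\subsetneq Z_0$. Let $q:W\to X$ and $i':Z'\to X$ be the base changes of $W_0$ and $Z_0'$ to $X$. Since $W$ is closed in $W_0\times Y$, it has a quasi-compact immersion into some $\PP^n_Y$, and it is open in its schematic closure there. The induced morphism $W\to\PP^n_X$ is a proper monomorphism, hence a closed immersion. So $q$ is a chart. For the same reason, so is $q':W\times_XZ'\to X$.

Let $K$ be the fiber of the unit $i_*i^*\to q_*q^*$. Its values vanish outside $Z'$. By (S4) and (S2),
\[ K\simeq i'_*i'^*K\simeq\op{fib}(i'_*i'^*\to q'_*q'^*). \]
By induction $K\in\mathcal{S}$, and therefore $i_*i^*\in\mathcal{S}$.
\end{proof}

\subsection{Uniqueness of approximations.}

\begin{notation}\label{graph}
Let $\X\xrightarrow{j}\Pc\xrightarrow{p}\Y$ be sft morphisms. The graph $\gamma:\X\to\X\times_{\Y}\Pc$ of $j$ is a closed immersion. For a family $H:\X\fto\Y$, define a family $H^j:\X\fto\Pc$ by
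\[ H^j_T(A):=H_{\Pc_T}(\gamma_*A). \]
In other words, $H^j$ is $\gamma_*$ followed by the pullback of $H$ along the endofunctor $T\mapsto\Pc_T$ of $\Ca_{/\Y}$. It is strict if $H$ is. Since $(1\times p)\gamma=\id$, the exchange map of $H$ along $p:\Pc_T\to T$ gives
\[ H_T(A)\simeq H_T((1\times p)_*\gamma_*A)\to p_*H_{\Pc_T}(\gamma_*A). \]
These maps form a morphism of families
\[ \eta_H:H\to p_*H^j, \]
natural in $H$. Indeed, the projections $\Pc_T\to T$ are natural in $T$, and a natural transformation has a pointwise cartesian lift along a cartesian fibration (\cite[Proposition 3.1.2.1]{HTT}). We obtain $\eta_H$ by applying $H$ to the lift in $\E_{\X/\Y}$ and factoring the result through the lift in $\E_{\Y/\Y}$.
\end{notation}

\begin{proposition}\label{orth}
Let $f:\X\to\Y$ be sft and let $F,G:\X\fto\Y$ be families. If $F$ is strict and $G$ is negligible, then $\Map(F,G)$ is contractible.
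\end{proposition}

\begin{proof}
By Lemma \ref{local} we may assume that $f$ is a morphism of test spaces $X\to Y$.

\textbf{The quasi-projective case.} Suppose that $f=pj$, where $j:X\to P$ is an open immersion and $p$ is projective. Shifts of $G$ are negligible, so it suffices to show that every morphism $\phi:F\to G$ is null. By naturality,
\[ \eta_G\circ\phi\simeq p_*(\phi^j)\circ\eta_F. \]
The morphism $\eta_G$ is invertible, because $G$ commutes with $p_*$. So it suffices to show that $\phi^j:F^j\to G^j$ is null.

Let $A\in\D(X_T)$, and let $i:Z\to P_T$ be a closed complement of $X_T$. The graph does not meet $X\times_YZ$, and over $X_T$ it is the diagonal section $\delta:X_T\to X\times_YX_T$. Now $F$ commutes with $i^*$ and $G$ commutes with $j^*$. Base change for $\gamma_*$ therefore gives
\[ i^*F^j_T(A)\simeq F_Z(0)=0,\qquad j^*G^j_T(A)\simeq G_{X_T}(\delta_*A)=0, \]
where the last equality holds because $\delta_*A$ is elementary. By (S4), the first formula says that $F^j\simeq j_\#j^*F^j$. Hence $\Map(F^j,G^j)\simeq\Map(j^*F^j,j^*G^j)$, which is contractible by the second formula.

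\textbf{The general case.} The families $H:X\fto X$ such that $\Map(F,GH[n])$ is contractible for all $n\in\mathbf{Z}$ form a stable subcategory. By Lemma \ref{chow} it suffices to show that it contains $q_*q^*$ for every chart $q$. Precomposition with the adjunction $q^*\dashv q_*$ gives
\[ \Map(F,Gq_*q^*[n])\simeq\Map(Fq_*,Gq_*[n]). \]
The family $q_*$ is strict and preserves elementary objects. So $Fq_*$ is strict and $Gq_*[n]$ is negligible, and the first case applies to $fq$.
\end{proof}

\begin{corollary}\label{unique}
An approximation $F\to G$ is a final object among the strict families over $G$. In particular, the space of approximations of $G$ is empty or contractible.
\end{corollary}

\begin{proof}
The cofiber is negligible, so $\Map(F',F)\to\Map(F',G)$ is an equivalence for every strict $F'$.
\end{proof}

\subsection{Proof of Theorem \ref{shriek}.}

\begin{proof}
\textbf{Existence over a test space.} Let $f:X\to Y$ be a finite type morphism of test spaces. The admissible families $X\fto Y$ that have an approximation form a stable subcategory. Indeed, this class contains $0$ and is closed under shifts. By Corollary \ref{unique}, a morphism between two such families lifts to their approximations, and the induced morphism of cofibers is an approximation.

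By Lemma \ref{chow} it is thus enough to approximate $f_*q_*q^*$ for a chart $q:W\to X$. Write $fq=pj$ with $j$ an open immersion and $p$ projective. We claim that
\[ p_*j_\#q^*\to p_*j_*q^*\simeq f_*q_*q^* \]
is an approximation. Its source is strict by Example \ref{examples}. Let $s_*A\in\D(X_T)$ be elementary. By (S2) we have $q^*s_*A\simeq k_*B$ for some $B$, where $k:W_T\times_{X_T}T\to W_T$ is the base change of $s$. The source of $k$ is proper over $T$, so $jk$ is a closed immersion. By (S2), the object $j_*k_*B$ vanishes on the complement of $W_T$. By (S4), the map $j_\#k_*B\to j_*k_*B$ is invertible. This proves the claim.

\textbf{Gluing.} Let $f:\X\to\Y$ be any sft morphism. By Lemma \ref{local}, the space of approximations of $f_*$ is the limit, over $T\in\Ca_{/\Y}$, of the corresponding spaces for $\X_T\to T$. These are nonempty, hence contractible by Corollary \ref{unique}. So their limit is contractible.

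\textbf{Proof of (1).} For proper $f$ we must show that $f_*$ is strict, and we may assume that $\Y$ is a test space. If $q$ is a chart, then $fq$ is proper and factors through an immersion into a projective space. So $fq$ is projective, and $f_*q_*q^*$ is strict. By Lemma \ref{chow}, $f_*$ is strict.

If $f$ is an open immersion, then $\X_T\to T$ has a section only when it is an isomorphism. So $f_\#\to f_*$ is an approximation.

\textbf{Proof of (2).} The restriction of an approximation is an approximation.

\textbf{Proof of (3).} The family $g_!f_!$ is strict. Let $T\in\Ca_{/\Z}$, let $s:T\to\X_T$ be a section and put $r=fs:T\to\Y_T$. If we regard $T$ as a test space over $\Y$ through $r$, then $r$ is a closed immersion in $\Ca_{/\Y}$. We have $s=(1\times r)s'$ for a section $s':T\to\X\times_{\Y}T$. Both $f_!$ and $f_*$ commute with $r_*$, and $\alpha_f$ is invertible on $s'_*A$. Hence $\alpha_f$ is invertible on $s_*A$. Finally, $f_*s_*A=r_*A$ is elementary for $g$, so $\alpha_g$ is invertible on it.
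\end{proof}

\begin{notation}\label{global}
The limit of the strict family $f_!$ is a colimit-preserving functor $f_!:\D(\X)\to\D(\Y)$. We write $f^!$ for its right adjoint. The morphism $f^*f_!\to\id$ adjoint to $\alpha_f$ is a morphism of strict families, so it passes to the limit. By adjunction it gives a transformation $\alpha_f:f_!\to f_*$ of functors $\D(\X)\to\D(\Y)$.
\end{notation}

\subsection{Functoriality.}

Theorem \ref{shriek}(3) gives canonical equivalences $(gf)_!\simeq g_!f_!$. Since approximations form contractible spaces, these equivalences are coherent. We spell this out, although the relations in Section 4 do not depend on it. Let $\Nst'$ be the $(2,1)$-category of stacks and sft morphisms.

\begin{proposition}\label{functor}
The assignments $\X\mapsto\D(\X)$ and $f\mapsto f_!$ underlie a functor $\Nst'\to\PrL$. By passage to right adjoints, $f\mapsto f^!$ underlies a contravariant functor.
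\end{proposition}

\begin{proof}
Put $B_{\X}=(\Ca_{/\X})^{op}$ and $\E_{\X}=\E_{\X/\X}$. An sft morphism $f:\X\to\Y$ gives a base change functor $B_{\Y}\to B_{\X}$, along which $\E_{\X}$ pulls back to $\E_{\X/\Y}$. For $n=0,1$, let $\Q^n\to\Nst'$ be the cocartesian fibration classified by $\X\mapsto(\Cat)_{/B_{\X}\times\Delta^n}$, with pullbacks as transition functors. A morphism $\E_{\X}\to\E_{\Y}$ of $\Q^0$ over $f$ is a functor $\E_{\X/\Y}\to\E_{\Y}$ over $B_{\Y}$. A morphism $\E_{\X}\times\Delta^1\to\E_{\Y}\times\Delta^1$ of $\Q^1$ over $f$ is a transformation between two such functors. Composition is that of Section 3.1.

The families $f_*$ form a section $\sigma$ of $\Q^0$. To see this, note that the pairs $(T\to\X)$ form a cartesian fibration over $\Nst'$ with fibers $\Ca_{/\X}$. On its total category we have the functor $(T\to\X)\mapsto\D(T)$, with pushforwards as transition functors. Such a functor is a section of the cocartesian fibration classified by $\X\mapsto\op{Fun}(\Ca_{/\X},\Cat)$ (the dual of \cite[Proposition 7.3]{GHN}). Cartesian unstraightening is natural in the base (\cite[Appendix A]{GHN}) and turns this section into $\sigma$.

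Form $\Q^1\times_{\Q^0}\Nst'$, using $\sigma$ and restriction to the vertex $1\in\Delta^1$. In this $\infty$-category, a morphism $\E_{\X}\times\Delta^1\to\E_{\Y}\times\Delta^1$ over $f$ is a functor $F$ together with a transformation $F\to f_*$. By Theorem \ref{shriek}(3), these objects and the approximations between them form a subcategory. Its projection to $\Nst'$ is essentially surjective, and has contractible fibers on mapping spaces by Theorem \ref{shriek}. So the projection is an equivalence.

Its inverse, followed by restriction to the vertex $0$, is a section of $\Q^0$ with values $\E_{\X}$ and $f_!$. The $f_!$ preserve cocartesian edges. Straightening thus gives a section of the cocartesian fibration classified by $\X\mapsto\op{Fun}(B_{\X},\Cat)$. Now take limits over the $B_{\X}$. This operation is a functor, since by (A2) it is the relative right adjoint of the constant diagram functor.
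\end{proof}

\section{Relations among the six operations}

All six operations are now defined. In the first subsection we extend the properties of $h_\#$ to smooth morphisms that need not be schematic. In the second we prove the projection formula and purity. In the last we collect the results.

\subsection{Smooth base change.}

\begin{lemma}\label{smooth}
Properties (S1), (S3) and (S6) hold in the category of test spaces, for every smooth morphism $h:X\to Y$.
\end{lemma}

\begin{proof}
Choose $u:U\to X$ as in (G1). Both $u$ and $hu$ are smooth, schematic and sft, so Lemma \ref{schematic} applies to them. The functor $u^*$ is conservative by descent. Since $u^*$ and $u^*h^*$ preserve limits, so does $h^*$. Hence $h^*$ has a left adjoint $h_\#$.

As $u^*$ is conservative, the objects $u_\#B$ generate $\D(X)$ under colimits, and this remains true after base change. The maps in (S1) and (S3) are transformations between colimit-preserving functors. They are compatible with composition of smooth morphisms and are invertible for $u$ and $hu$. So for $h$ they are invertible on these generators, and hence on all objects.

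Let $s$ be a section of $h$. By (S1) and (S2), $h_\#s_*$ commutes with base change. By descent, it suffices to prove (S6) after base change to each term of the \v{C}ech nerve of $Y\times_XU\to Y$. These terms are affine schemes. So we may assume that $Y$ and $U$ are schemes and that $s=u\tilde{s}$ for some $\tilde{s}:Y\to U$. Let $s':Y\times_XU\to U$ and $u':Y\times_XU\to Y$ be the projections. Then $\tilde{s}=s'e$ for a section $e$ of $u'$. As $u'$ is \'etale and separated, $e$ is an open and closed immersion, so $e_*\simeq e_\#$. By (S3),
\[ u_\#\tilde{s}_*\simeq u_\#s'_*e_\#\simeq s_*u'_\#e_\#\simeq s_*. \]
Thus $h_\#s_*\simeq(hu)_\#\tilde{s}_*$, which is an equivalence by (S6) for schemes.
\end{proof}

\subsection{Projection formula and purity.}

Let $f:\X\to\Y$ be sft, with diagonal $\delta$. For a family $F:\X\fto\Y$, write $\kappa_F:\X\fto\X$ for the family $F^{j}$ of Notation \ref{graph} with $j=\id$ and $p=f$. Thus
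\[ \kappa_F(A)=F_{\X_T}(\delta_*A)\qquad\text{for }A\in\D(\X_T). \]

\begin{proposition}\label{kernel}
For every strict family $F:\X\fto\Y$ there is an equivalence $F\simeq f_!\kappa_F$, natural in $F$.
\end{proposition}

\begin{proof}
The family $\kappa_F$ is strict. By Corollary \ref{unique}, it suffices to show that both morphisms
\[ F\xrightarrow{\ \eta_F\ }f_*\kappa_F\xleftarrow{\ \alpha_f\ }f_!\kappa_F \]
are invertible on elementary objects. Let $s:T\to\X_T$ be a section. We have $\delta s=(1\times s)s$, and $F$ commutes with pushforward along the closed immersion $s$. So the exchange map is an equivalence
\begin{equation}\label{eqkernel}
\kappa_F(s_*A)\simeq F_{\X_T}((1\times s)_*s_*A)\xrightarrow{\ \sim\ }s_*F_T(s_*A).
\end{equation}
Hence $\kappa_F$ preserves elementary objects, which settles the right-hand morphism. The composite of $\eta_F$ at $s_*A$ with the image of \eqref{eqkernel} under $f_*$ is the exchange map of $F$ along $fs=\id_T$. This map is invertible, so $\eta_F$ is invertible at $s_*A$.
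\end{proof}

\begin{corollary}[Projection formula]\label{projection}
For $A\in\D(\X)$ and $B\in\D(\Y)$ there is a natural equivalence $f_!A\otimes B\simeq f_!(A\otimes f^*B)$.
\end{corollary}

\begin{proof}
Objects of the form $\delta_*A$ are elementary, so $\alpha_f$ induces $\kappa_{f_!}\simeq\kappa_{f_*}\simeq\id$. For the strict family $F=f_!(-)\otimes B$ we therefore have $\kappa_F\simeq-\otimes f^*B$. Apply Proposition \ref{kernel} and pass to the limit.
\end{proof}

\begin{corollary}[Purity]\label{purity}
Let $f$ be smooth and sft. Then $f^*$ has a left adjoint $f_\#$, the endofunctor $\Sigma_f=\mathrm{pr}_{2\#}\delta_*$ of $\D(\X)$ is an equivalence, and $f_\#\simeq f_!\Sigma_f$.
\end{corollary}

\begin{proof}
By Lemma \ref{smooth} and (A2), the family $f^*$ has a relative left adjoint $f_\#$, and this family is strict. By (A1), its limit is left adjoint to $f^*:\D(\Y)\to\D(\X)$. The same applies to $\mathrm{pr}_2:\X\times_{\Y}\X\to\X$. By definition $\kappa_{f_\#}=\mathrm{pr}_{2\#}\delta_*$. This family is termwise an equivalence by Lemma \ref{smooth}, so its limit $\Sigma_f$ is an equivalence. Now apply Proposition \ref{kernel} to $f_\#$.
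\end{proof}

\subsection{Summary of the results.}

\begin{theorem}\label{summary}
The functor $\Sho$ on schemes extends to $\Shext:\Nst^{op}\to\op{CAlg}(\PrL)$. Each underlying $\infty$-category $\D(\X)$ carries operations $\otimes$ and $\op{Hom}$. A morphism $f:\X\to\Y$ gives adjunctions
\[ f^*:\D(\Y)\rightleftarrows\D(\X):f_*,\qquad f_!:\D(\X)\rightleftarrows\D(\Y):f^!, \]
the second one when $f$ is sft. They are functorial in $f$, and for a morphism of schemes they are the usual adjunctions. The following properties hold.
\begin{enumerate}
\item (Monoidality) Each $f^*$ is symmetric monoidal.
\item (Projection formula) For $f$ sft,
\[ f_!(A\otimes f^*B)\simeq f_!A\otimes B,\qquad f^!\op{Hom}(B,B')\simeq\op{Hom}(f^*B,f^!B'). \]
\item (Base change) Let $f$ be sft and let $g:\Y'\to\Y$ be any morphism. Let $f'$ and $g'$ be the projections from $\X\times_{\Y}\Y'$ to $\Y'$ and $\X$. Then
\[ g^*f_!\simeq f'_!g'^*,\qquad f^!g_*\simeq g'_*f'^!. \]
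\item (Proper pushforward) For $f$ sft there is a transformation $\alpha_f:f_!\to f_*$. It is invertible when $f$ is proper.
\item (Purity) For $f$ smooth and sft, $\op{Tw}_f\circ f^!\simeq f^*$ for a self-equivalence $\op{Tw}_f$ of $\D(\X)$.
\item (Localization) For a closed immersion $i$ with open complement $j$, there are cofiber sequences
\[ j_!j^!\to\id\to i_*i^*,\qquad i_!i^!\to\id\to j_*j^*. \]
If $j$ is not quasi-compact, then $j_!$ and $j^!$ stand for $j_\#$ and $j^*$.
\item (Homotopy invariance) Pullback along $\A^1_{\X}\to\X$ is fully faithful.
\item (Descent) $\Shext$ is a sheaf for the coverings with Nisnevich-local sections.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{ext} gives the extension, the operations $f^*,f_*,\otimes,\op{Hom}$, and (1) and (8). The adjunction $f_!\dashv f^!$ and the transformation $\alpha_f$ are those of Notation \ref{global}, and functoriality is Proposition \ref{functor}.

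Theorem \ref{shriek}(1) and (A1) give (4), as well as $j_!\simeq j_\#$ for a quasi-compact open immersion $j$. If $f=pj$ with $p$ proper and representable, then Theorem \ref{shriek}(3) identifies $\alpha_f$ with $p_*j_\#\to p_*j_*$. For schemes this is the usual definition of $f_!$ and $\alpha_f$.

The first equivalence in (2) is Corollary \ref{projection}. The first in (3) follows from Theorem \ref{shriek}(2) by passing to limits. The first sequence in (6) is (S4). In each of these three cases the second statement follows by taking right adjoints. Taking right adjoints in Corollary \ref{purity} gives (5), with $\op{Tw}_f=\Sigma_f^{-1}$. Finally, (7) is (S5).
\end{proof}

\begin{remark}
The comparison with schemes is made for each morphism $f$, as in the main theorem of \cite{Ch}. We do not construct the enhanced operation map, and we do not compare its higher coherences with those of Proposition \ref{functor}.
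\end{remark}

\end{document}
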